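# Count the Branches: Tight Privacy Accounting for Correlated Noise in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accountants built on the privacy loss distribution (PLD) compute differential privacy (DP) guarantees to any accuracy, provided that the privacy loss is a sum of independent terms. This structure disappears when subsampling is combined with noise that is correlated across rounds. The dominating pair then involves a mixture of exponentially many Gaussians, and existing accountants either lose tightness or restrict the correlations or the sampler.

We give a tight randomized accountant for every nonnegative strategy matrix and every sampler with polynomially many states, including Poisson sampling. Its running time is polynomial in the number of rounds, $e^\varepsilon$ and the inverse accuracy, and nearly linear in $1/\delta$. We then allow arbitrary signs. For any signal that is a sum of independent (or finite-state Markov) discrete random vectors, observed in Gaussian noise, we compute pessimistic and optimistic PLDs and near-optimal tests in polynomial time. In contrast, we show that accounting is NP-hard when $\varepsilon$ and $\log(1/\delta)$ are polynomially large.

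**Keywords:** privacy accounting, privacy loss distribution, matrix mechanism, subsampling, branching process

## 1 Introduction

Differential privacy [10] is the standard guarantee for models trained on sensitive data. Training involves many noisy steps, and a *privacy accountant* converts a description of these steps into parameters $(\varepsilon,\delta)$. Any slack in this conversion is paid for with unnecessary noise.

When the steps use independent noise, as in DP-SGD [1], tight accountants are available. The PLD of a composition is the convolution of the individual PLDs, so one can discretize each of them and convolve numerically [19, 15, 11]. Doroshenko et al. [9] found the best pessimistic discretization on a given grid and complemented it with an optimistic one.

Independent noise is often not the best choice, however. DP-FTRL [14] and other *matrix mechanisms* correlate the noise across the $n$ rounds by means of a strategy matrix $C$. If an example participates in a random set of rounds $\chi\in\{0,1\}^n$, the accountant must compare
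$$P=\mathbb E_\chi\,\mathcal N(C\chi,I)\qquad\text{and}\qquad Q=\mathcal N(0,I).$$
Under Poisson sampling, $P$ has $2^n$ components and its PLD has no convolution structure. Even one value of the likelihood ratio is the partition function of an Ising model with couplings $-C^\top C$.

Earlier work deals with this obstacle in two ways. The first is to settle for an upper bound. Conditional composition [7] applies to general matrices and is nearly tight as $\varepsilon\to0$, but its error cannot be driven to zero on a given instance. Schuchardt and Kalinin [22] give deterministic upper bounds for random allocation. The second way is to change the mechanism until it becomes tractable. Banded matrices with cyclic sampling reduce to ordinary composition [6]. Balls-in-bins sampling leaves only a few mixture components [5], and banded matrices with well-separated participations admit a dynamic program [8]. In the last two cases, Monte Carlo accounting [23] is nearly exact. To our knowledge, no polynomial-time accountant with a tightness guarantee was known for general $C$ under Poisson sampling.

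### Our Contributions

We show that the privacy of a mechanism itself limits the cost of analyzing it.

- We obtain a tight accountant for every nonnegative $C$ and every sampler with polynomially many states (Theorem 4.3). With high probability, it rejects if the mechanism is not $(\varepsilon,\delta)$-DP and accepts if it is $(\varepsilon-\eta,(1-\eta)\delta)$-DP. For Poisson sampling it takes $\tilde O(n^3e^{3\varepsilon}\eta^{-7}/\delta)$ operations. It uses a branching process whose population defines a pessimistic PLD.

- We remove the sign restriction (Theorem 5.1 and Corollary 5.4). For any signal $\theta$ that is a sum of independent or finite-state Markov discrete vectors, we approximate the hockey-stick curve of $\theta+z$ against Gaussian noise $z$ in polynomial time, and we give a polynomial-time test that nearly attains it. In particular, testing $y=X\beta+z$ against $y=z$ has no statistical–computational gap, for any known design $X$ and any finitely supported product prior on $\beta$.

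- We prove that the dependence on $e^\varepsilon/\delta$ cannot be made polylogarithmic unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 6.1).

## 2 Preliminaries

We write $[x]_+=\max\{x,0\}$, and $z$ denotes a standard Gaussian vector. For $a,y\in\mathbb R^d$, let $\ell_y(a)=\exp(\langle a,y\rangle-\|a\|^2/2)$. This is the density of $\mathcal N(a,I)$ with respect to $\mathcal N(0,I)$ at $y$, and it satisfies
$$\mathbb E_{y\sim\mathcal N(0,I)}\,\ell_y(a)=1,\qquad \ell_y(a+b)=\ell_y(a)\,\ell_y(b)\,e^{-\langle a,b\rangle}.\tag{1}$$
Running times count arithmetic operations (including $\exp$ and $\ln$) and draws of uniform or Gaussian variables. Appendix B discusses precision.

### 2.1 Hockey-Stick Curves and PLDs

The *hockey-stick curve* of a pair of distributions is $h_{(P,Q)}(\alpha)=\sup_E\,\{P(E)-\alpha Q(E)\}$, for $\alpha\ge0$. If $P$ has density $L$ with respect to $Q$, then
$$h_{(P,Q)}(\alpha)=\mathbb E_Q[L-\alpha]_+=\mathbb E_P[1-\alpha/L]_+,\qquad h_{(Q,P)}(\alpha)=\mathbb E_Q[1-\alpha L]_+ .$$
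The *PLD* is the law of $\ln L$ under $P$. We put
$$\delta_{(P,Q)}(\varepsilon)=\max\{h_{(P,Q)}(e^\varepsilon),\,h_{(Q,P)}(e^\varepsilon)\}.$$
A mechanism is $(\varepsilon,\delta)$-DP if this quantity is at most $\delta$ for its outputs on any two datasets that differ by the addition of one example.

We write $(P',Q')\succeq(P,Q)$ if $h_{(P',Q')}\ge h_{(P,Q)}$ everywhere. The first pair is then a *pessimistic* estimate of the second, and the second is an *optimistic* estimate of the first. This order is preserved by composition [24]. It is also preserved by swapping both pairs, since $h_{(Q,P)}(\alpha)=1-\alpha+\alpha h_{(P,Q)}(1/\alpha)$.

**Lemma 2.1** ([24, 9])**.** *Every hockey-stick curve $h$ is convex and non-increasing, with $h(0)=1$ and $h(\alpha)\ge[1-\alpha]_+$. Conversely, a function with these properties and finitely many linear pieces is the curve of a pair with a finitely supported PLD. That PLD can be computed from the breakpoints in linear time.*

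### 2.2 Matrix Mechanisms

Let $C\in\mathbb R^{n\times n}$ be lower triangular. Each example independently draws a participation vector $\chi\in\{0,1\}^n$ from a fixed law, the *sampler*. Let $G_j$ be the sum of the gradients of the examples participating in round $j$. Gradients have norm at most 1 and may depend on earlier outputs. Round $i$ releases $\sum_{j\le i}C_{ij}G_j$ plus standard Gaussian noise. (The noise multiplier is absorbed into $C$.) The following reduction is known; Appendix A contains a short proof.

**Lemma 2.2** ([7, 5])**.** *Suppose that $C$ has nonnegative entries. Let $P$ be the law of $C\chi+z$ and $Q$ the law of $z$. The mechanism is $(\varepsilon,\delta)$-DP for all choices of gradients if and only if $\delta_{(P,Q)}(\varepsilon)\le\delta$.*

### 2.3 Path Mixtures

**Definition 2.3.** A *path mixture* is given by a directed multigraph with layers $V_0,\dots,V_n$, whose edges go from one layer to the next. Layers $V_0$ and $V_n$ consist of a single source and a single sink, and every vertex is reachable from the source. Each edge $e$ carries a rational vector $\theta_e\in\mathbb R^d$ and a rational probability $p_e>0$. The probabilities leaving each non-sink vertex sum to 1. The mixture is *monotone* if $\langle\theta_e,\theta_{e'}\rangle\ge0$ for all edges $e,e'$.

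Let $x=(e_1,\dots,e_n)$ be the resulting random path, with law $\mu$ and vertices $v_0,\dots,v_n$. Put
$$a_i=\sum_{j\le i}\theta_{e_j},\qquad b_i=\sum_{j>i}\theta_{e_j},\qquad \theta=a_i+b_i .$$
From now on, $P$ is the law of $\theta+z$, $Q$ is the law of $z$, and $L(y)=\mathbb E_x\,\ell_y(\theta)$ is their likelihood ratio. We write $W$ for the number of vertices, $\Delta$ for the largest out-degree, and $\pi_v$ for the probability of visiting $v$.

Poisson sampling corresponds to one vertex per layer, with two parallel edges labeled by $0$ and by a column of $C$. For other samplers, the vertex records the sampler's state. This is a counter for $k$-out-of-$n$ allocation, a waiting time for minimum-separation sampling, and the chosen bin for balls-in-bins. All of these mixtures are monotone when $C$ is nonnegative.

## 3 A Branching Estimate of the Likelihood Ratio

Our basic tool is a branching process on the prefixes of paths. Such estimators are classical in rare-event simulation and particle filtering [2, 3], and Poisson offspring appear in [4]. The new ingredient is a bound on their cost and error that is uniform over the mechanism.

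The process takes a point $y$, an integer $M\ge1$, and a finite nonempty list $\Gamma_v\subset\mathbb R^d$ of *centers* for each vertex. The source and the sink have the list $\{0\}$. In Section 4, every list will be $\{0\}$. A prefix $u$ that ends at $v$ and has vector sum $a$ receives the weight
$$\omega(u)=\frac1{\pi_v}\sum_{c\in\Gamma_v}\ell_y(a-c).$$
Thus the empty prefix has weight 1, and a full path has weight $\ell_y(\theta)$.

> **Algorithm 1** Branching Process.
>
> 1. Generation 0 consists of $\mathrm{Poi}(M)$ particles labeled by the empty prefix.
> 2. For $i=1,\dots,n$: for each particle of generation $i-1$, with label $u$, and each edge $e$ extending $u$, independently create $\mathrm{Poi}\big(p_e\,\omega(ue)/\omega(u)\big)$ particles labeled $ue$.
> 3. Return $N=(N_u)_u$, where $N_u$ counts the particles labeled $u$.

Let $|N|$ be the total number of particles. For a set $\mathcal X$ of full paths, define
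$$\hat L_{\mathcal X}=\frac1M\sum_{x\in\mathcal X}N_x,\qquad L_{\mathcal X}(y)=\mathbb E_x\big[\mathbf 1_{x\in\mathcal X}\,\ell_y(\theta)\big].$$
We omit $\mathcal X$ when it contains all paths. Induction on the length of $u$ gives $\mathbb E N_u=M\mu(u)\omega(u)$, where $\mu(u)$ is the probability that $x$ begins with $u$. Together with (1), this yields
$$\mathbb E[\hat L_{\mathcal X}\mid y]=L_{\mathcal X}(y),\qquad \mathbb E_{y\sim Q}\,|N|=M\sum_v|\Gamma_v| .\tag{2}$$

A run *planted along $x$* adds one extra particle to each generation $i=0,\dots,n$, labeled by the first $i$ edges of $x$. Extra particles reproduce like the others. We write $\mathbb E^x$ for expectation over such a run. The next lemma is a form of size-biasing [17, 3]; see [12] for its use in bounding likelihoods.

**Lemma 3.1.** *For every $y$, every $\mathcal X$ and every function $F\ge0$,*
$$\mathbb E_x\big[\mathbf 1_{x\in\mathcal X}\,\ell_y(\theta)\,\mathbb E^xF(N)\big]=\mathbb E\big[\hat L_{\mathcal X}\,F(N)\big].$$

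*Proof.* The probability of an array $N$ is a product of Poisson probabilities, one for each prefix. The rate is $M$ for the empty prefix and $N_u\,p_e\,\omega(ue)/\omega(u)$ for $ue$. Adding one to a Poisson variable of rate $\lambda$ multiplies the probability of the value $k$ by $k/\lambda$. Along $x$, these factors telescope to $N_x/(M\mu(x)\ell_y(\theta))$. Hence $\mu(x)\ell_y(\theta)\,\mathbb E^xF=\mathbb E[N_xF]/M$. Now sum over $x\in\mathcal X$. ∎

To control fluctuations, let
$$f(u)=\mathbb E_x\big[\mathbf 1_{x\in\mathcal X}\,\ell_y(\theta)\mid x\text{ begins with }u\big]/\omega(u).$$
This is the expected number of descendants in $\mathcal X$ of a particle labeled $u$.

**Lemma 3.2.** *Fix $y$ and $\mathcal X$.*

*(i) If $f(u)\le B_i$ for all prefixes of length $i$, then $\operatorname{Var}\hat L_{\mathcal X}\le\frac{L_{\mathcal X}}M\sum_{i=0}^nB_i$.*

*(ii) If $f(u)\le B$ for all prefixes, $B'=(n+1)B$ and $|s|\le1/(2B')$, then*
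$$\ln\mathbb E\,e^{sM(\hat L_{\mathcal X}-L_{\mathcal X})}\le2s^2B'ML_{\mathcal X}.$$

*Proof.* Let $Z_i=\sum_{|u|=i}N_uf(u)$ and $Z_{-1}=ML_{\mathcal X}$, so that $Z_n=M\hat L_{\mathcal X}$. Given the earlier generations, the counts in generation $i$ are independent Poisson variables. Their rates $\lambda_u$ satisfy $\sum_u\lambda_uf(u)=Z_{i-1}$. Hence $(Z_i)$ is a martingale, and its $i$th increment has conditional variance $\sum_u\lambda_uf(u)^2\le B_iZ_{i-1}$. Summing proves (i).

For (ii), use $e^w-1\le w/(1-w)$ for $w<1$. Whenever $sB<1$, it gives
$$\ln\mathbb E\big[e^{sZ_i}\mid\text{earlier generations}\big]=\sum_u\lambda_u\big(e^{sf(u)}-1\big)\le\frac{s}{1-sB}\,Z_{i-1}.$$
The $k$th iterate of $s\mapsto s/(1-sB)$ is $s/(1-ksB)$. Therefore $\ln\mathbb E e^{sZ_n}\le\frac{s}{1-sB'}ML_{\mathcal X}\le(s+2s^2B')ML_{\mathcal X}$. ∎

Call a path *$t$-covered* if, for every $0\le i\le n$, some $c\in\Gamma_{v_i}$ satisfies
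$$\langle a_i-c,\;b_i+c\rangle\ge-t .$$

**Lemma 3.3.** *Suppose that every list has at most $J$ centers, and let $\mathcal X$ be the set of $t$-covered paths. Then*
$$\mathbb E_{y\sim Q}\,|\hat L_{\mathcal X}-L_{\mathcal X}|\le\sqrt{(n+1)Je^t/M}.$$

*Proof.* Let $u$ be a prefix of length $i$ that ends at $v$. Apply (1) to the decomposition $\theta=(a_i-c)+(b_i+c)$. Every covered path that begins with $u$ then satisfies
$$\ell_y(\theta)\le e^t\,\pi_v\,\omega(u)\sum_{c\in\Gamma_v}\ell_y(b_i+c).$$
The law of $b_i$ given $u$ depends only on $v$. Hence
$$f(u)\le e^t\pi_v\,\mathbb E_x\Big[\sum_{c\in\Gamma_v}\ell_y(b_i+c)\,\Big|\,v_i=v\Big]\le e^t\,\mathbb E_x\sum_{c\in\Gamma_{v_i}}\ell_y(b_i+c)=:B_i(y).$$
By (1), $\mathbb E_QB_i\le Je^t$ and $\mathbb E_QL_{\mathcal X}\le1$. By Lemma 3.2(i), the error is at most $\mathbb E_Q\sqrt{L_{\mathcal X}\sum_iB_i/M}$. The Cauchy–Schwarz inequality finishes the proof. ∎

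## 4 Pessimistic PLDs for Monotone Mixtures

In this section the mixture is monotone and every list of centers is $\{0\}$.

Let $\hat Q$ be the law of $(y,N)$ for $y\sim Q$ and an ordinary run. Let $\hat P$ be its law when $x\sim\mu$, $y=\theta+z$, and the run is planted along $x$. Both are easy to sample. By Lemma 3.1, their likelihood ratio is *exactly* $\hat L$, which can be read off from the sample. Their PLD is thus supported on the grid $\{\ln(k/M):k\ge1\}$. Discarding $N$ maps this pair to $(P,Q)$, so
$$(\hat P,\hat Q)\succeq(P,Q)\qquad\text{for every }M.$$
A small $M$ therefore costs accuracy but never validity. The next theorem bounds the loss in accuracy, independently of the vectors $\theta_e$.

**Theorem 4.1.** *For every monotone path mixture:*

*(i) $h_{(\hat P,\hat Q)}(\alpha)\le h_{(P,Q)}(\alpha)+\frac12\sqrt{(n+1)/M}$ for all $\alpha\ge0$.*

*(ii) Let $\varepsilon\ge0$, $0<\kappa\le\frac12$ and $0<\xi\le1/e$. If $M\ge16(n+1)e^{2\varepsilon}\kappa^{-3}\ln(1/\xi)$, then*
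$$\delta_{(\hat P,\hat Q)}(\varepsilon+2\kappa)\le(1+3\kappa)\,\delta_{(P,Q)}(\varepsilon)+\xi .$$

For part (ii), we need to know that the suffixes of a private mechanism are simultaneously private. Let $P_i$ be the law of $b_i+z$, and let $L_i(y)=\mathbb E_x\ell_y(b_i)$ be its density with respect to $Q$. The following argument adapts the maximal inequality of Newman and Wright [20].

**Lemma 4.2.** *If $B>\alpha\ge1$, then $Q(\max_iL_i>B)\le h_{(P,Q)}(\alpha)/(B-\alpha)$.*

*Proof.* Let $E_i=\{y:\max_{j\ge i}L_j(y)>B\}$. Since $L_n=1$, the set $E_n$ is empty. By monotonicity, adding a vector $\theta_e$ to $y$ cannot decrease any $L_j$. As $b_i=b_{i+1}+\theta_{e_{i+1}}$, it follows that $P_i(E_{i+1})\ge P_{i+1}(E_{i+1})$. Since $L_i>B$ on $E_i\setminus E_{i+1}$,
$$B\,Q(E_0)\le\sum_{i<n}P_i(E_i\setminus E_{i+1})\le\sum_{i<n}\big(P_i(E_i)-P_{i+1}(E_{i+1})\big)=P(E_0).$$
Finally, $P(E_0)\le\alpha Q(E_0)+h_{(P,Q)}(\alpha)$. ∎

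*Proof of Theorem 4.1.* (i) Every path is $0$-covered. The difference of the two curves is at most $\mathbb E_{\hat Q}[\hat L-L]_+=\frac12\mathbb E_{\hat Q}|\hat L-L|$, so Lemma 3.3 applies.

(ii) Put $\alpha=e^\varepsilon$, $\alpha'=\alpha/(1-\kappa)\le e^{\varepsilon+2\kappa}$, $B=2\alpha/\kappa$ and $B'=(n+1)B$. Call $y$ *good* if $\max_iL_i(y)\le B$. We consider two cases.

- *Case I: $y$ is good.* As in the proof of Lemma 3.3, every prefix of length $i$ has $f(u)\le L_i(y)\le B$. Let
$$R=\big[\,|\hat L-L|-\kappa\max\{L,1/\alpha\}\,\big]_+ .$$
Apply Lemma 3.2(ii) with $s=\pm\kappa/(4B')$, together with $[w]_+\le e^{|s|Mw}/(|s|M)$. By the choice of $M$,
$$\mathbb E[R\mid y]\le\frac{8B'}{\kappa M}\exp\Big(-\frac{M\kappa^2}{8B'\alpha}\Big)\le\frac{\kappa\xi}{\alpha}\le\frac{\xi}{\alpha'} .$$
The definition of $R$ gives both $\hat L\le\max\{L,\alpha\}/(1-\kappa)+R$ and $\hat L\ge L-\kappa\max\{L,1/\alpha\}-R$. Hence
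$$[\hat L-\alpha']_+\le\frac{[L-\alpha]_+}{1-\kappa}+R,\qquad[1-\alpha'\hat L]_+\le\frac{[1-\alpha L]_+}{1-\kappa}+\alpha'R .$$

- *Case II: $y$ is not good.* Here we use $\mathbb E\big[[\hat L-\alpha']_+\mid y\big]\le L\le[L-\alpha]_++\alpha$ and $[1-\alpha'\hat L]_+\le\alpha$. By Lemma 4.2, this case has $Q$-probability at most $\kappa\,\delta_{(P,Q)}(\varepsilon)/\alpha$.

Averaging over $y\sim Q$ bounds both $h_{(\hat P,\hat Q)}(\alpha')$ and $h_{(\hat Q,\hat P)}(\alpha')$ by $(\frac1{1-\kappa}+\kappa)\,\delta_{(P,Q)}(\varepsilon)+\xi$. The claim follows because $1/(1-\kappa)\le1+2\kappa$. ∎

### 4.1 A Tight Accountant

A planted run may create a huge population. For a private mechanism this is rare, so we can abandon such runs and count them as complete privacy failures.

**Theorem 4.3.** *There is a randomized algorithm that takes a monotone path mixture, numbers $\delta,\eta,\beta\in(0,\frac12]$, and $\varepsilon\ge\eta$. With probability at least $1-\beta$, it*

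- *rejects if $\delta_{(P,Q)}(\varepsilon)>\delta$, and*
- *accepts if $\delta_{(P,Q)}(\varepsilon-\eta)\le(1-\eta)\delta$.*

*Its running time is*
$$O\Big(\frac{nW\Delta d\;e^{3\varepsilon}}{\eta^7\,\delta}\,\log\frac1{\eta\delta}\,\log\frac1\beta\Big).$$

*Proof.* Let $\kappa=\eta/16$, $\alpha=e^\varepsilon$, $K=\alpha/\kappa$ and
$$M=\Big\lceil\frac{16(n+1)\alpha^2}{\kappa^3}\ln\frac1{\kappa\delta}\Big\rceil,\qquad U=\frac{KMW}{\kappa\delta},\qquad T=\Big\lceil\frac1{\kappa^2\delta}\Big\rceil .$$
A *trial* draws $T$ samples from $\hat P$, scored by $[1-\alpha/\hat L]_+$, and $T$ samples from $\hat Q$, scored by $[1-\alpha\hat L]_+$. A run that would exceed $U$ particles is stopped and scores 1. The trial stops and rejects if it would exceed $30TU\delta$ particles in total. Otherwise it accepts exactly when both average scores are at most $(1-5\kappa)\delta$. Scores lie in $[0,1]$, so their variance is at most their mean.

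Suppose that $\delta_{(P,Q)}(\varepsilon)>\delta$. The pair $(\hat P,\hat Q)$ is pessimistic, and stopping a run only raises its score. One of the two mean scores therefore exceeds $\delta$. By Chebyshev's inequality, the trial accepts with probability at most $1/25$.

Suppose instead that $\delta_{(P,Q)}(\varepsilon-\eta)\le(1-\eta)\delta$. Theorem 4.1(ii), applied at $\varepsilon-\eta$ with $\xi=\kappa\delta$, gives $\delta_{(\hat P,\hat Q)}(\varepsilon)\le(1-12\kappa)\delta$. By (2),
$$\mathbb E_{\hat Q}|N|=MW,\qquad\mathbb E_{\hat P}\big[\,|N|\,\mathbf 1_{\hat L\le K}\big]\le KMW .$$
Thus $\hat Q(|N|>U)\le\kappa\delta$ and $\hat P(|N|>U,\ \hat L\le K)\le\kappa\delta$. On the event $\hat L>K$, the score of an unstopped $\hat P$-sample is at least $1-\kappa$. This event therefore has $\hat P$-probability at most $\delta$, and on it stopping raises the score by a factor of at most $1/(1-\kappa)$.

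Both mean scores are consequently at most $\frac{1-12\kappa}{1-\kappa}\delta+\kappa\delta\le(1-10\kappa)\delta$. The expected number of particles in a trial is at most $T(MW+KMW+U\delta)\le3TU\delta$. By the inequalities of Chebyshev and Markov, the trial rejects with probability at most $\frac2{25}+\frac1{10}$.

The algorithm takes the majority of $O(\log(1/\beta))$ trials. Each particle costs $O(\Delta d)$ operations, which gives the stated time. ∎

By Lemma 2.2, this is a tight accountant for the adaptive matrix mechanism. Its randomness need not weaken the final guarantee. As in [23], take $\beta=\delta$ and run the mechanism only if the accountant accepts. Either the mechanism is $(\varepsilon,\delta)$-DP, or it is run with probability at most $\delta$. The combined procedure is $(\varepsilon,\delta)$-DP in both cases.

### 4.2 Comparison to Earlier Monte Carlo Accountants

The accountants of [5, 8] evaluate $L$ exactly. This is possible when there are few paths, or when the vectors along each path are orthogonal, so that $\ell_y(a+b)=\ell_y(a)\ell_y(b)$. Theorem 4.3 shows that the inequality $\ell_y(a+b)\le\ell_y(a)\ell_y(b)$ can replace this identity. The number of samples remains proportional to $1/\delta$, and the average cost of a sample depends only logarithmically on $\delta$.

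## 5 Pessimistic and Optimistic PLDs for Arbitrary Signs

We now drop monotonicity. This covers signed strategy matrices applied to fixed inputs, as well as contributions that are randomly signed or rounded.

**Theorem 5.1.** *There is a randomized algorithm that takes any path mixture, $\eta\in(0,1)$ and $y\in\mathbb R^d$, and returns $\tilde L\in[0,\infty]$. Its running time is polynomial in the description length of the mixture and $1/\eta$. For $y\sim Q$,*
$$\Pr[\tilde L=\infty]\le\eta\qquad\text{and}\qquad\mathbb E\big[\,|\tilde L-L(y)|\;\mathbf 1_{\tilde L<\infty}\big]\le\eta .$$

**A First Attempt.** The centers $\{0\}$ no longer suffice. Suppose that the only path has two steps in $\mathbb R$, equal to $R$ and $-R$, with $R$ large. Then $P=Q$, but the population almost always dies after the first step. The center $R$ at the middle vertex repairs this example. In general the two halves of a path can cancel in many ways, and we must find centers for all the cancellations that matter.

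### 5.1 A Construction by Doubling the Signal

We learn the centers from a weaker signal. The process for $\theta/2$ identifies the paths that are hard to detect at that strength. Such paths turn out to be nearly orthogonal to each other, and averaging their prefixes yields centers for $\theta$.

Let $S\ge1$ be the least integer with $2^S\ge\sum_e\|\theta_e\|$. For $0\le j\le S$, *level $j$* is the mixture with all vectors multiplied by $2^{j-S}$. Its signal is $\theta^{(j)}=2^{j-S}\theta$. We fix the following parameters, in this order:
$$\zeta=\frac{\eta}{7S},\qquad D=\Big\lceil\frac{16d}{\zeta}\Big\rceil,\qquad m=\Big\lceil\frac{27Dn^3}{\zeta^3}\Big\rceil,\qquad K=\frac{Wm^2}{\zeta},$$
$$r=\Big\lceil32\ln\frac{4(m+1)^4KW^2}{\zeta^2}\Big\rceil,\qquad t=6r+12,\qquad M=\Big\lceil\frac{(n+1)m^2e^t}{\zeta^2}\Big\rceil .$$
All of them, as well as $1/\zeta$, are polynomially bounded.

Level $j$ will have lists $\Gamma^{(j)}_v$ of at most $m^2$ centers. Let $\mathcal X_j$ be the set of paths that they $t$-cover at that level. Whatever the lists are, (2) and Lemma 3.3 show that a level-$j$ run on $y\sim Q$ satisfies
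$$\mathbb E|N|\le\zeta MK,\qquad\mathbb E\,|\hat L_{\mathcal X_j}-L_{\mathcal X_j}|\le\zeta .\tag{3}$$

To *screen* a path $x$ at level $j<S$, draw $y\sim\mathcal N(\theta^{(j)},I)$. The path *passes* if

- (a) $x\in\mathcal X_j$,
- (b) $\|\theta^{(j+1)}\|^2\le D$, and
- (c) a level-$j$ run on $y$, planted along $x$, has at most $MK^2$ particles.

> **Algorithm 2** Likelihood Ratio Estimation.
>
> 1. Initialize every list $\Gamma_v^{(j)}$ to $\{0\}$.
> 2. For $j=0,\dots,S-1$ and each vertex $v$ other than the source and the sink:
>    - Independently draw $m$ prefixes ending at $v$ and $m$ suffixes starting at $v$, from their laws conditioned on visiting $v$.
>    - *Link* a prefix and a suffix if their concatenation passes an independent level-$j$ screen.
>    - For every two distinct suffixes with at least $D$ common neighbors, add to $\Gamma^{(j+1)}_v$ the average of the level-$(j+1)$ vector sums of these neighbors.
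> 3. Set $y_S=y$, and $y_{j-1}=\frac12y_j+\frac{\sqrt3}2z_j$ for $j=S,\dots,1$, with fresh standard Gaussians $z_j$.
> 4. For $j=0,\dots,S$, perform an ordinary level-$j$ run on $y_j$. Return $\infty$ if it has more than $MK$ particles, or if $\|y_j\|^2>D/16$.
> 5. Return $\hat L_{\mathcal X_S}$ from the level-$S$ run.

Every run is stopped once it exceeds its cap, so the running time is polynomial.

The analysis needs two lemmas. The first says that the part of a signal distribution that is hidden by the noise has small inner products.

**Lemma 5.2.** *Let $w(x,y)\in[0,1]$ satisfy $\mathbb E_x[w(x,y)\ell_y(\theta)]\le K^2$ for all $y$, and put $w(x)=\mathbb E_z\,w(x,\theta+z)$. For independent paths $x,x'$ with signals $\theta,\theta'$, and every $\rho\ge0$,*
$$\mathbb E\big[w(x)\,w(x')\,\mathbf 1_{|\langle\theta,\theta'\rangle|>\rho}\big]\le4Ke^{-\rho/8}.$$

*Proof.* Let $\lambda=Ke^{\rho/8}$ and $G(y)=\mathbb E_x\,\ell_y(\theta/2)$. The function $G$ is convex and has $Q$-mean 1. Hence $A=\{G\le\lambda\}$ is convex and $Q(A^c)\le1/\lambda$. Marginals of log-concave functions are log-concave [21], so $g(a)=\Pr[a+z\in A]$ is log-concave. In particular, $g(\frac{\theta+\theta'}2)\ge\sqrt{g(\theta)g(\theta')}\ge g(\theta)g(\theta')$. By (1),
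$$\lambda\ge\mathbb E_Q[G^2\mathbf 1_A]=\mathbb E\Big[e^{\langle\theta,\theta'\rangle/4}\,g\Big(\frac{\theta+\theta'}2\Big)\Big]\ge\mathbb E\big[e^{\langle\theta,\theta'\rangle/4}g(\theta)g(\theta')\big].$$
Each moment $\mathbb E[g(\theta)g(\theta')\langle\theta,\theta'\rangle^k]=\|\mathbb E\,g(\theta)\theta^{\otimes k}\|^2$ is nonnegative. The bound therefore also holds with $\cosh$ in place of $\exp$, and so
$$\mathbb E\big[g(\theta)g(\theta')\,\mathbf 1_{|\langle\theta,\theta'\rangle|>\rho}\big]\le2\lambda e^{-\rho/4}.$$
Next, $w(x)\le g(\theta)+\gamma(x)$, where $\gamma(x)=\mathbb E_z[w(x,\theta+z)\mathbf 1_{\theta+z\notin A}]$. The hypothesis gives $\mathbb E_x\gamma(x)\le K^2Q(A^c)\le K^2/\lambda$. Since $w(x)w(x')\le g(\theta)g(\theta')+\gamma(x)+\gamma(x')$, the quantity in the lemma is at most $2\lambda e^{-\rho/4}+2K^2/\lambda=4Ke^{-\rho/8}$. ∎

The second lemma says that the new centers cover almost all paths that pass the screen.

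**Lemma 5.3.** *Fix $j<S$ and any level-$j$ lists. Let $x\sim\mu$ be independent of the construction of the level-$(j+1)$ lists. Then*
$$\Pr[x\text{ passes a level-}j\text{ screen and }x\notin\mathcal X_{j+1}]\le2\zeta .$$

*Proof.* Let $w(x,y)$ be the probability that $x$ passes when the screen draws $y$. By Lemma 3.1,
$$\mathbb E_x\big[w(x,y)\,\ell_y(\theta^{(j)})\big]\le\mathbb E\big[\hat L\,\mathbf 1_{|N|\le MK^2}\big]\le K^2 .$$
So Lemma 5.2 applies at level $j$. For the rest of the proof, all vectors are taken at level $j+1$, which multiplies inner products by 4. The probability that two independent paths both pass and have an inner product larger than $r$ in absolute value is thus at most $4Ke^{-r/32}$.

Fix a vertex $v$ other than the source and the sink, and condition on $x$ visiting $v$. Its prefix and suffix are then independent. Give both the index 0, and add them to the $m$ prefixes and $m$ suffixes drawn by the algorithm. For the analysis, screen all new pairs as well, using the given screen of $x$ for the pair $(0,0)$. We obtain a random bipartite graph of links, whose law is invariant under permutations of either side. Let $a^0,\dots,a^m$ and $b^0,\dots,b^m$ be the vector sums of the prefixes and suffixes. The vector of a link $(i,k)$ is $a^i+b^k$.

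We consider two bad events.

- *Event I: two vertex-disjoint links have an inner product larger than $r$ in absolute value.* Two vertex-disjoint pairs are independent paths, each conditioned on visiting $v$. By a union bound, this event has probability at most $4(m+1)^4Ke^{-r/32}/\pi_v^2\le(\zeta/(W\pi_v))^2$. Since the probability is also at most 1, it is at most $\zeta/(W\pi_v)$.

- *Event II: $(0,0)$ is a link that lies in no complete bipartite subgraph with $D+1$ prefixes and 3 suffixes.* We use the counting argument of Kővári, Sós and Turán [16]. In the subgraph of all links with this property, any three suffixes have at most $D$ common neighbors. The degrees $d_i$ of its prefixes therefore satisfy $\sum_i\binom{d_i}3\le D\binom{m+1}3$, and so $\sum_i[d_i-2]_+^3\le D(m+1)^3$. By convexity, the subgraph has density at most $(\frac D{m+1})^{1/3}+\frac2{m+1}\le3(D/m)^{1/3}\le\zeta/n$. By symmetry, the event has probability at most $\zeta/n$.

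Suppose that $x$ passes and neither event occurs. Then $(0,0)$ lies in a complete bipartite subgraph with suffixes $0,k,k'$ and $D+1$ prefixes. Choose a prefix $i^*\ne0$ of this subgraph. Let $I\subseteq\{1,\dots,m\}$ be the set of common neighbors of $k$ and $k'$ seen by the algorithm. Then $|I|\ge D$, so the average $c$ of $(a^i)_{i\in I}$ is a center. For $i,i'\in I$, write
$$a^0-a^i=(a^0+b^k)-(a^i+b^k),$$
$$b^0+a^{i'}=(a^{i^*}+b^0)+(a^{i'}+b^{k'})-(a^{i^*}+b^{k'}).$$
All five terms are vectors of links. If $i\notin\{i',i^*\}$, each link in the first line is vertex-disjoint from each link in the second, and so $\langle a^0-a^i,\,b^0+a^{i'}\rangle\ge-6r$. For any $i,i'$, condition (b) bounds this inner product below by $-6D$. Now average over independent uniform $i,i'\in I$. The case $i\in\{i',i^*\}$ has probability at most $2/D$, so
$$\langle a^0-c,\;b^0+c\rangle\ge-6r-12=-t .$$
Thus the covering condition holds at $v$.

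The condition always holds at the source and the sink. Summing $\pi_v\big(\frac{\zeta}{W\pi_v}+\frac\zeta n\big)$ over the remaining vertices gives at most $2\zeta$. ∎

*Proof of Theorem 5.1.* If $y\sim Q$, then every $y_j$ has law $Q$. By (3) and Markov's inequality, each level returns $\infty$ with probability at most $\zeta+16d/D\le2\zeta$. The total is at most $2(S+1)\zeta\le\eta$, which proves the first claim.

For the second claim, let $H$ be the event that the output is finite. Run the algorithm on $y=\theta+z$ with $x\sim\mu$, so that $y_j\sim\mathcal N(\theta^{(j)},I)$ given $x$. We bound
$$q_j=\Pr[x\notin\mathcal X_j\text{ and }H]$$
by induction on $j$. At level 0, all partial sums have norm at most 1, so $q_0=0$.

For the inductive step, screen $x$ at level $j$ using the point $y_j$. If $H$ holds and $x\notin\mathcal X_{j+1}$, then $H$ holds together with one of the following cases.

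- *Case I: $x$ fails (a).* This has probability $q_j$.

- *Case II: $x$ fails (b).* Then $\|\theta^{(j)}\|>\sqrt D/2$, whereas $\|y_j\|\le\sqrt D/4$. The standard Gaussian $y_j-\theta^{(j)}$ has squared norm above $D/16$, which has probability at most $\zeta$.

- *Case III: $x$ satisfies (a) but fails (c).* Condition on the level-$j$ lists. Let $N,N'$ be independent ordinary level-$j$ runs on a common point drawn from $Q$, with estimates $\hat L_{\mathcal X_j}$ and $\hat L'_{\mathcal X_j}$. By Lemma 3.1 and then (3), this case has probability at most
$$\mathbb E\big[\hat L_{\mathcal X_j}\mathbf 1_{|N|>MK^2}\mathbf 1_{|N'|\le MK}\big]\le\mathbb E\,|\hat L_{\mathcal X_j}-\hat L'_{\mathcal X_j}|+K\Pr[\,|N|>MK^2]\le3\zeta .$$
The first inequality holds because $|N'|\le MK$ implies $\hat L'_{\mathcal X_j}\le K$.

- *Case IV: $x$ passes, but $x\notin\mathcal X_{j+1}$.* By Lemma 5.3, this has probability at most $2\zeta$.

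Hence $q_{j+1}\le q_j+6\zeta$, and $q_S\le6S\zeta$. The algorithm sees $x$ only through $y$, so a change of measure gives $\mathbb E_{y\sim Q}[(L-L_{\mathcal X_S})\mathbf 1_H]=q_S$. By (3),
$$\mathbb E_{y\sim Q}\big[\,|\hat L_{\mathcal X_S}-L|\,\mathbf 1_H\big]\le\zeta+6S\zeta\le\eta .\qquad∎$$

For a monotone mixture, the conclusion of Theorem 5.1 is much cheaper. By Lemma 3.3, one run with zero centers, $M=\lceil(n+1)/\eta^2\rceil$ and a cap of $MW/\eta$ particles suffices.

### 5.2 From Likelihood Ratios to Tests and PLDs

**Corollary 5.4.** *Let $(P,Q)$ come from any path mixture, and let $A\ge1$ and $\eta,\beta\in(0,1)$. Each of the following can be done in randomized time polynomial in the description length, $A$, $1/\eta$ and $\log(1/\beta)$.*

*(i) For any $\alpha\in[0,A]$, run a test $\phi:\mathbb R^d\to\{0,1\}$ with $\mathbb E_P\phi-\alpha\,\mathbb E_Q\phi\ge h_{(P,Q)}(\alpha)-\eta$.*

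*(ii) With probability at least $1-\beta$, output finitely supported PLDs of pairs*
$$(P^\downarrow,Q^\downarrow)\preceq(P,Q)\preceq(P^\uparrow,Q^\uparrow)$$
*whose hockey-stick curves differ by at most $\eta$ on $[0,A]$.*

*Proof.* Write $h=h_{(P,Q)}$.

(i) Apply Theorem 5.1 with accuracy $\eta/(1+A)$, and let $\phi=\mathbf 1_{\tilde L>\alpha}$. The shortfall from $h(\alpha)$ is $\mathbb E_Q\big[[L-\alpha]_+-(L-\alpha)\phi\big]$. The integrand is at most $\alpha$ when $\tilde L=\infty$, and at most $|\tilde L-L|$ otherwise.

(ii) Let $\gamma=\eta/4$ and $A'=A/\gamma$. Take a grid $0=\alpha_0<\dots<\alpha_k=A'$ with spacing at most $\gamma$. Evaluate the tests from (i), with accuracy $\gamma/2$ and range $A'$, on independent samples from $P$ and $Q$. By Hoeffding's inequality, polynomially many samples give numbers $u_i\in[h(\alpha_i),h(\alpha_i)+2\gamma]$ for all $i$, with probability at least $1-\beta$. Set $u_0=1$.

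Following [9], we connect these dots. Let $h^\uparrow$ be the largest convex non-increasing function on $[0,\infty)$ with $h^\uparrow(\alpha_i)\le u_i$ for all $i$. It is piecewise linear. Since $h$ obeys the same constraints, $h\le h^\uparrow$ everywhere. Since $h$ is 1-Lipschitz, $h^\uparrow\le h+3\gamma$ on $[0,A']$. Now set
$$h^\downarrow(\alpha)=\max\big\{[1-\alpha]_+,\ h^\uparrow(\alpha)-3\gamma-\alpha/A'\big\}.$$
The second term is at most $h(\alpha)$ for $\alpha\le A'$ and is negative for $\alpha>A'$. Thus $h^\downarrow\le h$ everywhere, and $h^\uparrow-h^\downarrow\le4\gamma$ on $[0,A]$. Lemma 2.1 turns both functions into PLDs. ∎

These PLDs can be composed with those of other mechanisms in the usual way. The case $\alpha=1$ approximates the total variation distance between $P$ and $Q$.

## 6 Hardness for Large Privacy Parameters

Our running times are polynomial in $e^\varepsilon/\delta$. We now show that this cannot be improved to a polynomial in $\varepsilon$ and $\log(1/\delta)$, even for Poisson sampling, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

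**Theorem 6.1.** *Given a nonnegative lower triangular $C$, a Poisson sampling rate $q$, and parameters $\varepsilon,\delta$, it is NP-hard to distinguish $\delta_{(P,Q)}(\varepsilon)>\delta$ from $\delta_{(P,Q)}(\varepsilon-1)\le\delta/2$. This holds with $\varepsilon$ and $\log(1/\delta)$ polynomially bounded in the dimension of $C$.*

*Proof.* We reduce from deciding whether a graph on $n$ vertices has a $k$-clique, where $2\le k\le n$. Start with its edge–vertex incidence matrix. Append unit rows until every column has $n$ ones, and call the result $C_0$. A vertex set $\chi$ that spans $e(\chi)$ edges has $\|C_0\chi\|^2=n|\chi|+2e(\chi)$. Let $\tau=nk+k(k-1)$. Among sets of size at most $k$, this value is $\tau$ for $k$-cliques and at most $\tau-1$ for all others.

Set $C=RC_0$, for an integer $R$ chosen below. Padding with zero rows on top and zero columns on the right makes $C$ lower triangular without changing the hockey-stick curves. Let
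$$q=2^{-n-4},\qquad\delta=q^k/4,\qquad\varepsilon=R^2(\tau/2-1/4).$$
Choose a polynomially bounded $\rho$ with $\Pr[\|z\|>\rho]\le q^{k+1}$. For $\theta=C\chi$ and $y=\theta+z$, we have $q^n\ell_y(\theta)\le L(y)\le e^{\|y\|^2/2}$. If $|\chi|\le k$ and $\|z\|\le\rho$, it follows that
$$\big|\ln L(y)-\|\theta\|^2/2\big|\le R\sqrt\tau\,\rho+\rho^2/2+n\ln(1/q)\le R^2/4-1,$$
for a sufficiently large, polynomially bounded $R$. In this case $\ln L\ge\varepsilon+1$ if $\chi$ is a $k$-clique, and $\ln L\le\varepsilon-1$ otherwise.

If a $k$-clique exists, then $h_{(P,Q)}(e^\varepsilon)\ge q^k(1-q)^{n+1}(1-1/e)>\delta$. If none exists, then
$$h_{(P,Q)}(e^{\varepsilon-1})\le\Pr[|\chi|>k]+\Pr[\|z\|>\rho]\le(2^n+1)q^{k+1}\le\delta/2 .$$
Moreover, $h_{(Q,P)}(e^{\varepsilon-1})=0$, because $L\ge(1-q)^n\ge e^{1-\varepsilon}$ everywhere. ∎

## 7 Discussion & Open Problems

We have shown that tight accounting in polynomial time does not require the privacy loss to be a sum of independent terms. Several questions remain.

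The first concerns efficiency. We have not implemented the algorithms, and the polynomial in Theorem 5.1 has a very large degree. The pair of Section 4 is the natural candidate for experiments, since it is pessimistic for every $M$. Theorem 6.1 leaves open whether the dependence on $\delta$ can be polylogarithmic when $\varepsilon$ is constant. We also do not know a deterministic accountant with comparable guarantees.

The second concerns adaptivity for signed matrices. Corollary 5.4 handles any fixed sequence of contributions, but Lemma 2.2 needs $C\ge0$ to identify the worst case. Our results do not determine the worst case over adaptively chosen gradients when $C$ has negative entries.

Finally, which other signal distributions admit such algorithms? Some restriction seems necessary, since arbitrary efficiently samplable signals include planted submatrices, for which optimal detection is believed to be hard [18]. Samplers based on matchings or spanning trees would be natural next cases.

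## References

[1] M. Abadi, A. Chu, I. Goodfellow, H. B. McMahan, I. Mironov, K. Talwar, and L. Zhang. Deep learning with differential privacy. In *CCS*, 2016.

[2] D. Aldous and U. Vazirani. "Go with the winners" algorithms. In *FOCS*, 1994.

[3] C. Andrieu, A. Doucet, and R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B*, 2010.

[4] T. Cąkała, B. Miasojedow, and W. Niemiro. Particle MCMC with Poisson resampling: Parallelization and continuous time models. *J. Comput. Graph. Stat.*, 2021.

[5] C. A. Choquette-Choo, A. Ganesh, S. Haque, T. Steinke, and A. Thakurta. Near exact privacy amplification for matrix mechanisms. In *ICLR*, 2025.

[6] C. A. Choquette-Choo, A. Ganesh, R. McKenna, H. B. McMahan, K. Rush, A. Thakurta, and Z. Xu. (Amplified) banded matrix factorization: A unified approach to private training. In *NeurIPS*, 2023.

[7] C. A. Choquette-Choo, A. Ganesh, T. Steinke, and A. Thakurta. Privacy amplification for matrix mechanisms. In *ICLR*, 2024.

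[8] A. Dong and A. Ganesh. Privacy amplification for BandMF via $b$-min-sep subsampling. arXiv:2602.09338, 2026.

[9] V. Doroshenko, B. Ghazi, P. Kamath, R. Kumar, and P. Manurangsi. Connect the dots: Tighter discrete approximations of privacy loss distributions. *PoPETs*, 2022(4).

[10] C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. In *TCC*, 2006.

[11] S. Gopi, Y. T. Lee, and L. Wutschitz. Numerical composition of differential privacy. In *NeurIPS*, 2021.

[12] R. B. Grosse, Z. Ghahramani, and R. P. Adams. Sandwiching the marginal likelihood using bidirectional Monte Carlo. arXiv:1511.02543, 2015.

[13] J.-P. Kahane. Sur le chaos multiplicatif. *Ann. Sci. Math. Québec*, 1985.

[14] P. Kairouz, B. McMahan, S. Song, O. Thakkar, A. Thakurta, and Z. Xu. Practical and private (deep) learning without sampling or shuffling. In *ICML*, 2021.

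[15] A. Koskela, J. Jälkö, and A. Honkela. Computing tight differential privacy guarantees using FFT. In *AISTATS*, 2020.

[16] T. Kővári, V. T. Sós, and P. Turán. On a problem of K. Zarankiewicz. *Colloq. Math.*, 1954.

[17] R. Lyons, R. Pemantle, and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.*, 1995.

[18] Z. Ma and Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.*, 2015.

[19] S. Meiser and E. Mohammadi. Tight on budget? Tight bounds for $r$-fold approximate differential privacy. In *CCS*, 2018.

[20] C. M. Newman and A. L. Wright. Associated random variables and martingale inequalities. *Z. Wahrsch. Verw. Gebiete*, 1982.

[21] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)*, 1973.

[22] J. Schuchardt and N. Kalinin. Sampling-free privacy accounting for matrix mechanisms under random allocation. arXiv:2601.21636, 2026.

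[23] J. T. Wang, S. Mahloujifar, T. Wu, R. Jia, and P. Mittal. A randomized approach to tight privacy accounting. In *NeurIPS*, 2023.

[24] Y. Zhu, J. Dong, and Y.-X. Wang. Optimal accounting of differential privacy via characteristic function. In *AISTATS*, 2022.

## A Proof of Lemma 2.2

We use Kahane's inequality [13]. Let $(X_k)$ and $(X'_k)$ be finite centered Gaussian vectors with $\mathbb EX_kX_l\le\mathbb EX'_kX'_l$ for all $k,l$. Let $w_k\ge0$, and let $\varphi$ be convex with at most polynomial growth. Then
$$\mathbb E\,\varphi\Big(\sum_kw_ke^{X_k-\mathbb EX_k^2/2}\Big)\le\mathbb E\,\varphi\Big(\sum_kw_ke^{X'_k-\mathbb E(X'_k)^2/2}\Big).$$

Reveal the participation vectors of all other examples, which can only increase the divergences, and subtract their contributions. Without the extra example, the residual outputs $Y_1,\dots,Y_n$ are independent standard Gaussians. With it, their likelihood ratio is
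$$\mathbb E_\chi\prod_i\ell_{Y_i}(m_i(\chi)),\qquad m_i(\chi)=\sum_{j\le i}C_{ij}\chi_jg_j,$$
where the gradient $g_j$ depends on $Y_1,\dots,Y_{j-1}$. Since $C\ge0$ and $\|g_j\|\le1$, we have $\langle m_i(\chi),m_i(\chi')\rangle\le(C\chi)_i(C\chi')_i$.

For $i=n,\dots,1$, replace the $i$th factor by $\ell_{y_i}((C\chi)_i)$, where $y_i$ is a fresh scalar Gaussian. When factor $i$ is replaced, no other factor depends on $Y_i$. Condition on $Y_{<i}$ and $y_{>i}$, and apply Kahane's inequality with indices $\chi$. It shows that the replacement cannot decrease the expectation of $\varphi$ applied to the ratio. After all replacements, the ratio is $L(y)$. Taking $\varphi(w)=[w-e^\varepsilon]_+$ and $\varphi(w)=[1-e^\varepsilon w]_+$ proves sufficiency. For necessity, let every $g_j$ be the same unit vector and let all other gradients vanish. ∎

## B Finite Precision

The algorithms of Theorems 4.3 and 5.1 need only polynomially many bits. The probabilities $\pi_v$ and the centers are rationals of polynomial length. Each center is an average of sums of scaled input vectors, so lengths do not accumulate across levels.

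The logarithm of each Poisson rate is Lipschitz in $y$, with a constant at most exponential in the input length. It can therefore be computed to any additive error $\tau$ using a number of bits polynomial in the input length and $\log(1/\tau)$. A Poisson count capped at $U$ is determined by comparing its rate with the first $U+1$ arrival times of a unit Poisson process. The logarithm of the $k$th arrival time has density at most $k$, so this error changes the count with probability $O(U^2\tau)$. The draws of edges and the tests on $\|y_j\|$ are likewise comparisons with a variable of bounded density, for $y$ drawn from $P$ or $Q$. There are polynomially many such steps. An exponentially small $\tau$ thus changes the output distribution by an exponentially small amount.
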